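\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cp}{{\mathfrak p}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\0}{\mathbf{0}}
\newcommand{\rank}{{\rm Rank}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}
\title{Zeros of Systems of $\cp$-adic Quadratic Forms:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Consider quadratic forms $q^{(1)},\ldots,q^{(r)}$ in $n$ variables over a
finite extension $K$ of $\Q_p$. Artin's conjecture predicts a non-trivial
common zero whenever $n>4r$. This is known for every $K$ when $r=1$, by
Hasse \cite{Has}, and when $r=2$, by Demyanov \cite{Dem}. Birch and Lewis
\cite{BL} and Schuur \cite{Schuur} treated $r=3$ under restrictions on the
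residue field. For general $r$, the work of Ax and Kochen \cite{AK} applies
once $p$ is large in terms of $r$ and $[K:\Q_p]$. Heath-Brown \cite{HB}
showed that it is enough for the residue field to be large, whatever its
characteristic; see also his survey \cite{HBs}. Our aim is to give a short
and elementary proof of his theorem, with the same constants.

\begin{theorem}\label{main}
Let $n\ge 4r+1$, and let the residue field $F$ of $K$ have $q$ elements.
If $q\ge(2r)^r$, then $q^{(1)},\ldots,q^{(r)}$ have a common zero in
$K^n\setminus\{\0\}$. The same holds if $q>n$ and $\sigma_1+\sigma_2<1$,
where $t_0=\lceil n/2r\rceil-1$,
\[\sigma_1=q^{r-n}+\sum_{t_0\le t\le n/2}q^{-t}
\Big(\frac{q}{2t+1}\Big)^{[4rt/n]}(2t+1)^r,\]
\[\sigma_2=\frac{1}{q-1}\sum_{\rho=2t_0}^{n-1}\;\sum_{0\le t\le(n-\rho)/2}
C_{\rho,t}\,q^{-\rho-t+[2r\rho/n]+[2r(\rho+2t)/n]},\]
and
\[C_{\rho,t}=(\rho+1)^{r-[2r\rho/n]}(2t+1)^{r-[2r(\rho+2t)/n]}.\]
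\end{theorem}
Here $[\theta]$ and $\lceil\theta\rceil$ denote $\theta$ rounded down and
up.

We keep Heath-Brown's plan, which is to reduce a minimized system to $F$ and
show that it has more zeros than singular zeros. The difficulty lies in
bounding the number of forms of given rank in the pencil. In \cite{HB} this
is done by decomposing the rank loci into irreducible components over
$\overline{F}$. Their dimensions are estimated by means of incidence
varieties over Grassmannians. Two inductions then bound their degrees and
their numbers of points, and a separate section constructs equations for the
loci in characteristic 2.

We replace all of this by a single inequality for subsets of $F^r$
(Lemma~\ref{key}), proved by writing down linearly independent polynomials.
To apply it we need only the linear term of a determinant. No varieties
enter the count, and we never leave the field $F$. The observation that
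tangent directions to a rank locus yield forms vanishing on a null space is
taken from \cite{HB}, where the method is traced to Davenport. So is the use
of the classical half-determinant.

The inequality also takes care of a delicate point in characteristic 2.
Lemma 3 in the arXiv version of \cite{HB}, on forms of odd rank, is not
correct as stated. For the pencil spanned by $x_1^2,\ldots,x_r^2$ it would
give $r$ independent forms vanishing on $x_1=0$. (We have not compared the
printed version.) Our Lemma~\ref{polar} avoids any such assertion.

We recall the minimization process of Birch and Lewis \cite{BL} and Schmidt
\cite{Sch}, which is also the starting point of \cite{HB}. Our account
parallels the one given for cubic forms by Dietmann and Wooley
\cite[\S 3 and Lemma 4.1]{DW}. There is a non-constant homogeneous polynomial
$\Delta$ over $\Z$, in the coefficients of the system, which is invariant
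under ${\rm SL}_n\times{\rm SL}_r$. One may take the discriminant, for which
see \cite[\S 1.1]{Ben}. By homogeneity, acting on the variables by
$M\in{\rm GL}_n(K)$ and on the forms by $L\in{\rm GL}_r(K)$ multiplies
$|\Delta|$ by a fixed positive power of $|\det M|^{2r}|\det L|^n$.

The systems with a non-trivial zero form a closed set, since
$\mathbb{P}^{n-1}(K)$ is compact. We may therefore assume that
$\Delta\ne0$. We may further assume that the system is integral, and that it
maximizes $|\Delta|$ among the integral systems in its orbit. Let $Q^{(i)}$
be the reduction of $q^{(i)}$ to $F$, and put $Q_{\bu}=\sum_i u_iQ^{(i)}$.
Then every subspace $X\subseteq F^n$ of codimension $w$ satisfies
\begin{equation}\label{cond}
\dim\{\bv\in F^r:\,Q_{\bv}|_X=0\}\le d(w),\quad\mbox{where}\quad
d(w)=\min(r,[2rw/n]).
\end{equation}
Indeed, if the dimension is $s$, unimodular changes allow us to suppose that
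$Q^{(1)},\ldots,Q^{(s)}$ vanish on $x_1=\ldots=x_w=0$. Multiply these $w$
variables by a uniformizer, and divide $q^{(1)},\ldots,q^{(s)}$ by it. The
system remains integral, so that $2rw-ns\ge0$ by maximality.

A common zero of the $Q^{(i)}$ is non-singular if their gradients there are
linearly independent. Hensel's Lemma lifts such a zero to a non-trivial zero
over $K$. In \S\S 2 and 3 we assume (\ref{cond}) and $q>n\ge4r+1$, and we
show that there are at least $q^{n-r}(1-\sigma_1-\sigma_2)$ non-singular
zeros. The condition $q\ge(2r)^r$ is dealt with in \S 4.

\section{Algebraic Considerations}

Our main tool is a weighted form of B\'ezout's inequality for non-singular
solutions. Elementary proofs of the unweighted inequality are known (see
Wooley \cite{W} and Bafna, Sudan, Velusamy and Xiang \cite{BSVX}), and
counting polynomials of large degree is a standard approach to such results
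(see Tao \cite[\S 4]{Tao}). For us it is important that the equations used,
and their degrees, may vary from point to point. By the differential of a
polynomial $f$ at $\bu$ we mean the part of $f(\bu+\bv)$ that is linear in
$\bv$.

\begin{lemma}\label{key}
Let $S\subseteq F^r$ and $D\ge1$, and let integers $0\le d_{\bu}\le r$ be
given for $\bu\in S$. Suppose that for each $\bu\in S$ there are polynomials
in $F[z_1,\ldots,z_r]$ of degree at most $D$, vanishing on all of $S$, whose
differentials at $\bu$ have a common kernel of dimension at most $d_{\bu}$.
Then
\[\sum_{\bu\in S}\frac{1}{D^{r-d_{\bu}}q^{d_{\bu}}}\le1.\]
\end{lemma}

For each $\bu\in S$ choose $r-d_{\bu}$ of the given polynomials with
independent differentials at $\bu$. The polynomials $z_i^q-z_i$ also vanish
on $S$, and have differentials $-v_i$. By adjoining $d_{\bu}$ of them we
obtain polynomials $f_{\bu,1},\ldots,f_{\bu,r}$ which vanish on $S$ and have
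independent differentials at $\bu$. Let
$e_{\bu}=\prod_i(1-(z_i-u_i)^{q-1})$, which is 1 at $\bu$ and 0 elsewhere on
$F^r$. We claim that the polynomials
\begin{equation}\label{prod}
e_{\bu}f_{\bu,1}^{a_1}\cdots f_{\bu,r}^{a_r}\qquad
(\bu\in S,\;\;a_1,\ldots,a_r\ge0)
\end{equation}
are linearly independent.

Given a non-trivial relation, choose a term occurring in it for which
$a=a_1+\ldots+a_r$ is least, and expand about the corresponding point $\bu$.
Terms with a larger exponent sum vanish at $\bu$ to order greater than $a$.
So do the terms belonging to points $\bu'\ne\bu$, because of the factor
$e_{\bu'}$. The remaining terms begin with distinct monomials of degree $a$
in $r$ independent linear forms. These cannot cancel, which proves the
claim.

Now let $T\to\infty$. For each $\bu$, the number of exponent vectors with
\[D(a_1+\ldots+a_{r-d_{\bu}})+q(a_{r-d_{\bu}+1}+\ldots+a_r)\le T\]
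is asymptotic to $T^r/(r!\,D^{r-d_{\bu}}q^{d_{\bu}})$. The corresponding
polynomials (\ref{prod}) have degree at most $T+rq$, and so lie in a space
of dimension asymptotic to $T^r/r!$. The lemma follows on summing over
$\bu$.
\bigskip

We shall use the classification of quadratic forms over a finite field
\cite[Chapter 6, \S 2]{LN}. In suitable coordinates any form $P$ is
\[x_1x_2+\ldots+x_{2m-1}x_{2m}+P_0,\]
where $P_0$ is an anisotropic form in at most two further variables. The
number $k$ of variables that occur is the rank of $P$. The polar form of $P$
is $B(\x,\y)=P(\x+\y)-P(\x)-P(\y)$, and the radical of $B$ is the space of
$\x$ with $B(\x,\cdot)=0$. The following standard facts may be read off, in
any characteristic.
\begin{enumerate}
\item[(a)] $P$ vanishes on a subspace of codimension at most $[k/2]+1$.
\item[(b)] $B$ has rank at least $2[k/2]$. If $k$ is even, then $B$ has rank
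$k$ and $P$ vanishes on its radical.
\item[(c)] The proportion of vectors at which $P$ vanishes is
$q^{-1}+\varepsilon(1-q^{-1})q^{-k/2}$, where $\varepsilon=0$ for odd $k$,
$\varepsilon=\pm1$ for even $k$, and $\varepsilon=1$ for $k=0$.
\end{enumerate}

Write $B_{\bu}$ for the polar form of $Q_{\bu}$, and set
\[A(R,w)=(R+1)^{r-d(w)}q^{d(w)}.\]
Since $q>n$ we have
\begin{equation}\label{A}
A(R,w)\le(R+1)^r\Big(\frac{q}{R+1}\Big)^{[2rw/n]}\qquad(0\le R\le n).
\end{equation}
Our first application of Lemma \ref{key} will control the number of zeros in
a subspace.

\begin{lemma}\label{even}
Let $X\subseteq F^n$ be a subspace of codimension $\rho$, and let $R\ge0$ be
even. Then $Q_{\bu}|_X$ has rank $R$ for at most $A(R,\rho+R)$ vectors
$\bu\in F^r$.
\end{lemma}

Consider the form $P=\sum_{0\le i\le j\le R}a_{ij}\xi_i\xi_j$ with
indeterminate coefficients. The matrix of its polar form has odd order and
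is alternating modulo 2. Its determinant is therefore $2h(P)$, where $h$ is
a polynomial over $\Z$ of degree $R+1$ in the $a_{ij}$. We have
$h(P\circ g)=(\det g)^2h(P)$ for any square matrix $g$, and expansion along
the first row and column gives
\begin{equation}\label{h}
h(P)=\delta\,a_{00}+
(\mbox{terms divisible by some $a_{0i}a_{0j}$ with $i,j\ge1$}),
\end{equation}
where $\delta$ is the minor on the indices $1,\ldots,R$ (and $\delta=1$ if
$R=0$). Both identities hold over $\Z$, and hence over $F$. By the first,
$h(P)=0$ whenever $P$ can be written in terms of $R$ linear forms.

Let $S$ be the set to be counted, and fix $\bu\in S$. Let $N\subseteq X$ be
the radical of $B_{\bu}|_X$. By (b), $Q_{\bu}$ vanishes on $N$, and $N$ has a
complement in $X$ with a basis $\y_1,\ldots,\y_R$. For $\x\in N$ put
\[f_{\x}(\z)=h\big(Q_{\z}(\xi_0\x+\xi_1\y_1+\ldots+\xi_R\y_R)\big).\]
This polynomial has degree at most $R+1$ and vanishes on $S$. The
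coefficients $a_{00}=Q_{\z}(\x)$ and $a_{0i}=B_{\z}(\x,\y_i)$ vanish at
$\z=\bu$, while $\delta$ does not. So (\ref{h}) shows that the differential
of $f_{\x}$ at $\bu$ is a non-zero multiple of $\bv\mapsto Q_{\bv}(\x)$. As
$\x$ runs over $N$, the common kernel of these differentials is
$\{\bv:Q_{\bv}|_N=0\}$. By (\ref{cond}) this has dimension at most
$d(\rho+R)$, and Lemma \ref{key} completes the proof.
\bigskip

The second application will control the subspaces in which singular zeros
lie. Let $N_{\bu}\subseteq F^n$ be the radical of $B_{\bu}$, and put
\[T_{\bu}=\{\bv\in F^r:\,B_{\bv}|_{N_{\bu}}=0\},\qquad
X_{\bu}=\{\x\in N_{\bu}:\,Q_{\bv}(\x)=0\mbox{ for all }\bv\in T_{\bu}\}.\]
For $\bv\in T_{\bu}$ the form $Q_{\bv}$ is additive on $N_{\bu}$. Hence
$X_{\bu}$ is a subspace of $F^n$, of codimension $\rho(\bu)$, say. It
contains every common zero of the $Q^{(i)}$ in $N_{\bu}$. When $q$ is odd we
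simply have $X_{\bu}=N_{\bu}$, since $2Q_{\bv}(\x)=B_{\bv}(\x,\x)$.

\begin{lemma}\label{polar}
Let $0\le R<n$ and $S_R=\{\bu\in F^r:\rank(B_{\bu})=R\}$. Then
\[\sum_{\bu\in S_R}\frac{1}{A(R,\rho(\bu))}\le1.\]
\end{lemma}

Fix $\bu\in S_R$ and a basis $\y_1,\ldots,\y_R$ for a complement of
$N_{\bu}$. For $\x,\x'\in N_{\bu}$ the determinant of order $R+1$
\[\det\begin{pmatrix}B_{\z}(\x,\x')&B_{\z}(\x,\y_j)\\
B_{\z}(\y_i,\x')&B_{\z}(\y_i,\y_j)\end{pmatrix}\]
vanishes for all $\z\in S_R$. At $\z=\bu$ the first row and column are zero
and the remaining block is invertible. The differential at $\bu$ is thus a
non-zero multiple of $\bv\mapsto B_{\bv}(\x,\x')$. The common kernel of
these differentials is $T_{\bu}$, and (\ref{cond}) applied to $X_{\bu}$
gives $\dim T_{\bu}\le d(\rho(\bu))$. The result now follows from
Lemma \ref{key}.

\section{Counting Zeros}

Let $X\subseteq F^n$ be a subspace of codimension $\rho$, containing $Z(X)$
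common zeros of the $Q^{(i)}$. On fixing $\x$ first, one sees that the
proportion of pairs $(\bu,\x)\in F^r\times X$ with $Q_{\bu}(\x)=0$ is
$q^{-1}+(1-q^{-1})Z(X)/\#X$. Fixing $\bu$ instead and using (c), we obtain
\begin{equation}\label{Z}
Z(X)=q^{n-\rho-r}\sum_{\bu\in F^r}\varepsilon_{\bu}\,
q^{-\rank(Q_{\bu}|_X)/2},
\end{equation}
where $\varepsilon_{\0}=1$, $|\varepsilon_{\bu}|\le1$, and only even ranks
contribute.

Take $X=F^n$ first. If $\bu\ne\0$ and $Q_{\bu}$ has rank $k$, then (a) and
(\ref{cond}) give $[k/2]+1\ge n/2r$. In view of (b), both $Q_{\bu}$ and
$B_{\bu}$ therefore have rank at least $2t_0$. By (\ref{Z}),
Lemma \ref{even} and (\ref{A}), the number of non-trivial common zeros is
\begin{equation}\label{lower}
Z(F^n)-1\ge q^{n-r}\Big(1-\sum_{t_0\le t\le n/2}q^{-t}A(2t,2t)\Big)-1
\ge q^{n-r}(1-\sigma_1).
\end{equation}
For general $X$, the formula (\ref{Z}) and Lemma \ref{even} show that $X$
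contains at most $q^{n-r}W(\rho)$ non-trivial common zeros, where
\[W(\rho)=\sum_{0\le t\le(n-\rho)/2}q^{-\rho-t}A(2t,\rho+2t)\quad
\mbox{for }\rho<n,\]
and $W(\rho)=0$ for $\rho\ge n$.

A non-trivial singular zero lies in $N_{\bu}$, and hence in $X_{\bu}$, for
at least $q-1$ non-zero vectors $\bu$. For each of these
$2t_0\le\rank(B_{\bu})<n$. The number of such zeros is therefore at most
\begin{equation}\label{sing}
\frac{q^{n-r}}{q-1}\sum_{R=2t_0}^{n-1}E_R,\quad\mbox{where}\quad
E_R=\sum_{\bu\in S_R}W(\rho(\bu)).
\end{equation}
If $S_R$ is non-empty, Lemma \ref{polar} yields
\[E_R\le\max_{\bu\in S_R}A(R,\rho(\bu))\,W(\rho(\bu)).\]
Put $G(\rho)=A(\rho,\rho)W(\rho)$. When $q$ is odd we have $\rho(\bu)=R$ on
$S_R$, so that $E_R\le G(R)$.

When $q$ is even the forms $B_{\bu}$ are alternating, so only even $R$
occur, but we know only that $\rho(\bu)\ge R$. However $n>4r$ implies
$d(w+2)\le d(w)+1$. Hence $A(R,w+2)\le qA(R,w)$ for all $R$ and $w$, and a
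termwise comparison then gives $W(\rho+2)\le q^{-1}W(\rho)$. Thus
$A(R,\rho)W(\rho)$ does not increase when $\rho$ is replaced by $\rho+2$,
and its maximum over $\rho\ge R$ occurs at $R$ or $R+1$. Since
$A(R,R+1)\le A(R+1,R+1)$, we conclude that $E_R\le G(R)+G(R+1)$ for even
$R$.

As $G(n)=0$, it follows in either case that
\[\sum_{R=2t_0}^{n-1}E_R\le\sum_{\rho=2t_0}^{n-1}G(\rho)\le(q-1)\sigma_2,\]
by (\ref{A}). Comparing (\ref{lower}) with (\ref{sing}), we find at least
$q^{n-r}(1-\sigma_1-\sigma_2)$ non-singular zeros. This proves the second
assertion of the theorem.

\section{Completion of the Proof}

Suppose finally that $q\ge m^r$, where $m=2r$. By the results of Hasse and
Demyanov quoted in \S 1 we may take $r\ge3$. On setting surplus variables to
zero we may also take $n=4r+1$, so that $q>n$. It remains to check that
$\sigma_1+\sigma_2<1$.

We now have $t_0=2$, and $[2rw/n]=\lceil w/2\rceil-1$ for $1\le w\le n$.
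For positive integers $b$ and $j$ we use the bounds
\begin{equation}\label{b}
b^{r-j}\le\begin{cases}m^{r-1}&\mbox{if $b\le2j+3$},\\
m^{r-2}&\mbox{if $b\le2j+2$ and $j\ge2$}.\end{cases}
\end{equation}
These are clear if $j\ge r$ or $b\le m$. The only other possibility is
$j=r-1$ and $b=m+1$ in the first line, and then $b\le m^2\le m^{r-1}$.

The sum in $\sigma_1$ has $m-1$ terms $q^{-1}(2t+1)^{r-(t-1)}$, each at most
$1/m$ by (\ref{b}). Since $q^{r-n}\le m^{-2}$, this gives
$\sigma_1\le1-m^{-1}+m^{-2}$.

The double sum in $\sigma_2$ has fewer than $2m^2$ terms. We apply
(\ref{b}) to both factors of $C_{\rho,t}$. A term with $\rho$ odd is
$C_{\rho,t}q^{-1}\le m^{2r-4}q^{-1}$, and a term with $\rho$ even is
$C_{\rho,t}q^{-2}\le m^{2r-2}q^{-2}$. Each is at most $qm^{-4}$, whence
$\sigma_2\le2m^{-2}q/(q-1)\le4m^{-2}$. Altogether
\[\sigma_1+\sigma_2\le1-\frac1m+\frac5{m^2}<1,\]
because $m\ge6$. Theorem \ref{main} is proved.

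\end{document}
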